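\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}

\title[Quintic algebras with involution]
{Division algebras of degree five with involution of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}
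\subjclass[2020]{Primary: 16K20; Secondary: 16W10, 11E04, 14E07}
\keywords{Division algebras; involutions; dihedral extensions; Cremona transformations}

\begin{document}

\begin{abstract}
	In this paper, we study the cyclicity problem in degree five
	for division algebras with an involution of the second kind.
	We show that every such algebra contains a non-central root of a trinomial $T^{5} + a T + b$
	with coefficients in the fixed field $F$.
	We also show that it has a maximal subfield dihedral over $F$
	if $F$ has characteristic five,
	if $F$ is a $C_{2}$ field,
	or if the center is generated over $F$ by the golden ratio.
	The proof uses a curve of genus one in a twisted Grassmannian,
	the quadro-cubic Cremona transformation,
	Springer's theorem and Cartier duality.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Aim of the paper}
Let $K / F$ be a separable quadratic extension of fields.
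Let $B$ be a central division algebra over $K$ of odd prime degree $n$
that admits a $K / F$-involution,
that is, an involution inducing the non-trivial automorphism of $K / F$.
We call $B$ \emph{dihedral over $F$}
if some maximal subfield of $B$ is Galois over $F$ with dihedral group of order $2 n$.
This is the counterpart of cyclicity for the outer forms of $\mathrm{PGL}_{n}$.
Every $B$ of degree three is dihedral over $F$;
see Albert \cite{Alb63}, Haile--Knus \cite{HK96} and Haile--Knus--Rost--Tignol \cite{HKRT96}.
The subject of this paper is the same question in degree five.

For inner forms, the corresponding question is whether a division algebra of degree five is cyclic
(\cite[\S 1]{ABGV11}).
Brauer \cite{Bra38} found a solvable splitting field of degree dividing $60$.
Rowen--Saltman \cite{RS82} and Matzri \cite{Mat08} treated algebras with a dihedral splitting field.
Very recently, Belmans--Van den Bergh \cite{BV26} proved cyclicity in general.
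Their theorem shows that our algebra $B$ is cyclic over $K$.
It does not say that a cyclic maximal subfield can be chosen to be Galois over $F$,
and we do not use it.

We answer the question affirmatively for three classes of extensions $K / F$.
They include all fields of characteristic five
and all function fields of surfaces over algebraically closed fields.
We do not settle it for arbitrary $K / F$.
In that generality, we obtain a maximal subfield defined by a trinomial over $F$,
and we show that the isotropy of one quadratic form in five variables over $F$
is enough for $B$ to be dihedral.


\subsection{Statement of the main theorem}
For a cyclic extension $M / K$ with a generator $\sigma$ of its Galois group and $b \in K^{\times}$,
the associated cyclic algebra is written $(M / K, \sigma, b)$.

\begin{MainThm} \label{mainthm}
	Let $K / F$ be a separable quadratic extension of fields of any characteristic,
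	and $B$ a central division algebra of degree five over $K$ that admits a $K / F$-involution.
	\begin{enumerate}
		\item
			There is an element $z \in B \setminus K$ such that
			$z^{5} + a z + b = 0$ for some $a, b \in F$.
		\item
			Assume one of the following:
			\begin{enumerate}
				\item
					$F$ has characteristic five;
				\item
					every quadratic form in five variables over $F$ is isotropic;
				\item
					$K$ is generated over $F$ by a root of $T^{2} - T - 1$.
			\end{enumerate}
			Then $B \cong (M / K, \sigma, b)$, where $b \in F^{\times}$
			and $M$ is Galois over $F$ with dihedral group of order ten.
			In particular, $B$ is dihedral over $F$.
	\end{enumerate}
\end{MainThm}

No roots of unity are assumed.
Condition (b) holds for $C_{2}$ fields.
Outside characteristic two, condition (c) says that $K = F(\sqrt{5})$.


\subsection{Outline of proof}
The main step is to construct a five-dimensional $F$-subspace of $B$
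on which the reduced characteristic polynomial takes the shape
	\begin{equation} \label{eq: shape}
		T (T^{2} + \ell T + q)^{2} - P,
	\end{equation}
where $\ell$, $q$, $P$ are forms over $F$ of degrees $1$, $2$, $5$.

We first work over $K$.
Five conjugate points on the twisted form of $\Gr(2, 5)$ attached to $B$
lie on a curve $C$ of genus one.
They define a divisor of degree five, which embeds $C$ into an untwisted $\PP^{4}$.
The cotangent bundle of the Grassmannian consists of matrices of square zero.
By the Riemann--Roch theorem, this gives a non-zero $B$-valued linear form $y$ on $\PP^{4}$
whose square vanishes along $C$.
The characteristic polynomial of $y$ then has no terms of degree $4$ and $2$,
so that of $y^{2}$ has the shape \eqref{eq: shape}.
The quadrics through $C$ define a birational map of $\PP^{4}$,
and $y^{2}$ is a \emph{linear} function of the new coordinates.

To descend to $F$, we take the five points from the commutators of a skew element
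with the idempotents of a symmetric maximal torus.
This choice also makes a certain hermitian plane isotropic over an extension of degree five.
It follows from Springer's theorem that, for any $\theta \in K^{\times}$,
the subspace contains a non-zero vector
at which the roots of $T^{2} + \ell T + q$ are $t \theta$ and $t \bar{\theta}$ for some $t \in F$.
A trace zero $\theta$ leads to a trinomial.
In characteristic five, this is an additive polynomial plus a constant.
In other characteristics, a solution of $\ell^{2} = 5 q$ turns \eqref{eq: shape} into de Moivre's solvable quintic.
Either way, $B$ is split by a torsor under a group scheme of order five over $F$,
and we finish by passing to a twist of its Cartier dual.


\subsection{Organization}
In \S \ref{sec: square zero}, the involution plays no role.
The Cremona transformation of \S \ref{sec: Cremona} is classical (Semple \cite{Sem29});
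we give proofs valid over any field.
The existence of a curve of genus one splitting an algebra of degree five
is due to de Jong--Ho \cite{dJH12}.
In \S \ref{sec: linear space}, we construct such a curve together with the extra data we need.

The descent to $F$ is \S \ref{sec: descent},
and Springer's theorem is applied in \S \ref{sec: Springer}.
Its use for finding special elements in algebras of odd degree goes back to Rowen \cite{Row84}.
\S \ref{sec: solvable} adapts to our setting
arguments of Albert \cite{Alb38}, Vishne \cite{Vis04}, Rowen--Saltman \cite{RS82} and Matzri \cite{Mat08}
on algebras with solvable splitting fields.
The proof of Thm.\ \ref{mainthm} is completed in \S \ref{sec: Main theorem}.
Two consequences are given in \S \ref{sec: more}.

\begin{Notation}
	Throughout, $K / F$ and $B$ are as in Thm.\ \ref{mainthm}.
	The field $F$ is infinite by Wedderburn's theorem.
	Conjugation in $K / F$ is written $a \mapsto \bar{a}$.
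	We fix a separable closure $\Omega$ of $K$
	and an identification $B \tensor_{K} \Omega = \End(V)$ with $\dim_{\Omega} V = 5$.
	The reduced characteristic polynomial of $x$ is
		\[
				\chi_{x}(T)
			=
				T^{5} - \sigma_{1}(x) T^{4} + \sigma_{2}(x) T^{3} - \sigma_{3}(x) T^{2} + \sigma_{4}(x) T - \Nrd(x).
		\]
	For a plane (a two-dimensional subspace) $U \subset V$, we put
		\[
				\nil_{U}
			=
				\{N \in \End(V) \mid N(V) \subset U,\ N(U) = 0\}
			=
				\Hom(V / U, U).
		\]
	The space of lines in a vector space $W$ is $\PP(W)$.
	Quadratic forms are allowed to be degenerate, and isotropic means having a non-trivial zero.
	Springer's theorem says that a quadratic form that is isotropic over an extension of odd degree
	is isotropic over the base field.
	It holds in all characteristics (\cite[Cor.\ 18.5]{EKM08}).
\end{Notation}


\section{Square-zero matrices along a quintic curve}
\label{sec: square zero}

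\subsection{Characteristic polynomials near a square-zero matrix}

\begin{Prop} \label{prop: expansion}
	Let $U \subset V$ be a plane, $N \in \nil_{U}$ and $X \in \End(V)$.
	Let $m \in \End(U)$ be the restriction of $N X$.
	As polynomials in $t$, we have
		\begin{align*}
				\sigma_{1}(N + t X) &\equiv 0 \pmod{t},
			&	\sigma_{2}(N + t X) &\equiv - t \tr m \pmod{t^{2}},
			\\
				\sigma_{3}(N + t X) &\equiv 0 \pmod{t^{2}},
			&	\sigma_{4}(N + t X) &\equiv t^{2} \det m \pmod{t^{3}}.
		\end{align*}
	The same is true over any field in place of $\Omega$.
\end{Prop}

\begin{proof}
	Write matrices in block form for a decomposition $V = U \oplus U'$.
	The only possibly non-zero block of $N$ is $N_{12}$, and $m = N_{12} X_{21}$.
	Put $t = s^{2}$ and conjugate by the matrix that is $s$ on $U$ and $1$ on $U'$.
	Then $N + s^{2} X$ becomes $s (R + O(s))$, where
		\[
				R
			=
				\begin{pmatrix} 0 & N_{12} \\ X_{21} & 0 \end{pmatrix},
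			\quad
				\chi_{R}(T)
			=
				T \det(T^{2} - m).
		\]
	Hence $\sigma_{k}(N + s^{2} X) = s^{k} (\sigma_{k}(R) + O(s))$.
	The left-hand side is a polynomial in $s^{2}$, which gives the four congruences.
\end{proof}


\subsection{The quadro-cubic transformation}
\label{sec: Cremona}
Let $C$ be a smooth projective geometrically connected curve of genus one over $K$
and $L$ a line bundle of degree five on $C$.
Embed $C$ into $\PP(W)$, where $W = H^{0}(C, L)^{\vee}$.
The image is projectively normal and its ideal is generated by quadrics (\cite{Mum70}).
In particular, the space $I$ of quadratic forms vanishing on $C$ has dimension $15 - 10 = 5$.
Evaluation defines a quadratic map
	\[
		\psi \colon W \to I^{\vee}.
	\]

\begin{Prop} \label{prop: Cremona} \leavevmode
	\begin{enumerate}
		\item \label{item: birational}
			The map $\psi$ induces a birational map $\PP(W) \dashrightarrow \PP(I^{\vee})$.
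		\item \label{item: cubic}
			A cubic form on $W$ that vanishes to order at least two along $C$ is zero.
		\item \label{item: quartic}
			A quartic form on $W$ that vanishes to order at least two along $C$
			equals $q \circ \psi$ for a quadratic form $q$ on $I^{\vee}$.
		\item \label{item: surjective}
			If $C(K) = \emptyset$, then every element of $I^{\vee}$ is a multiple of $\psi(w)$ for some $w \in W$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	Let $\widetilde{\PP}$ be the blow-up of $\PP(W)$ along $C$,
	with hyperplane class $H$ and exceptional divisor $G$.
	The map $\psi$ gives a morphism $\widetilde{\PP} \to \PP(I^{\vee})$,
	under which a hyperplane pulls back to $H' = 2 H - G$.
	The curve $C$ has degree $5$ and its normal bundle has degree $25$, so
		\[
			H^{4} = 1, \quad H^{3} G = H^{2} G^{2} = 0, \quad H G^{3} = 5, \quad G^{4} = 25.
		\]
	Therefore $H'^{4} = 16 - 40 + 25 = 1$, $H H'^{3} = 3$ and $G H'^{3} = 5$.
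	The first equality proves \eqref{item: birational}.
	Since $H'$ is nef and $(3 H - 2 G) H'^{3} = -1$,
	the class $3 H - 2 G$ is not effective, which is \eqref{item: cubic}.
	A quartic as in \eqref{item: quartic} is a section of $4 H - 2 G = 2 H'$.
	It comes from $\PP(I^{\vee})$ because the morphism is proper and birational with normal target.

	A $K$-point of $\PP(I^{\vee})$ is the center of a valuation of the function field over $K$
	with residue field $K$.
	The center of this valuation on $\widetilde{\PP}$ is a $K$-point lying over it.
	If $C(K) = \emptyset$, this point is not on $G$, and \eqref{item: surjective} follows.
\end{proof}


\subsection{A linear space of special elements}
\label{sec: linear space}
We say that five planes $U_{1}, \dots, U_{5} \subset V$ are \emph{general} if:
\begin{enumerate}
	\item[(G1)]
		their Pl\"ucker points span a $\PP^{4}$ in $\PP(\bigwedge^{2} V)$
		that meets $\Gr(2, V)$ transversally in a geometrically irreducible curve;
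	\item[(G2)]
		the endomorphisms of $V$ preserving every $U_{i}$ form a space of dimension at most three.
\end{enumerate}

\begin{Prop} \label{prop: general}
	Conditions \emph{(G1)} and \emph{(G2)} hold on a dense open $\mathrm{GL}(V)$-invariant subset of $\Gr(2, V)^{5}$.
	The curve in \emph{(G1)} has genus one and degree five.
\end{Prop}

\begin{proof}
	Both conditions are open and invariant.
	The Grassmannian has dimension six, degree five and canonical bundle $\Order(-5)$.
	By Bertini's theorem and adjunction, a general linear section of codimension five is
	a smooth irreducible curve of genus one and degree five that spans a $\PP^{4}$.
	Five independent points on it satisfy (G1).
	For (G2), take a basis $v_{1}, \dots, v_{5}$ and the planes
		\[
				\langle v_{1}, v_{2} \rangle, \quad
				\langle v_{3}, v_{4} \rangle, \quad
				\langle v_{1} + v_{3}, v_{2} + v_{4} \rangle, \quad
				\langle v_{1}, v_{5} \rangle, \quad
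				\langle v_{4}, v_{5} \rangle.
		\]
	An endomorphism preserving the first three acts on the first two by the same matrix.
	If it also preserves the last two, it preserves the lines through $v_{1}$, $v_{4}$ and $v_{5}$.
	Hence it is diagonal with entries of the form $a, b, a, b, c$.
\end{proof}

Let $Y$ be the variety of right ideals of $B$ of dimension ten.
It is a $K$-form of $\Gr(2, V)$, and $Y(K) = \emptyset$.
By the Skolem--Noether theorem,
the action of $\Gal(\Omega / K)$ on $Y_{\Omega}$ extends to $\PP(\bigwedge^{2} V)$.
The spaces $\nil_{U}$ are the fibers of a subbundle $\mathcal{N}$ of $B \tensor_{K} \Order_{Y}$.
Over $\Omega$, this is the cotangent bundle of the Grassmannian.

For the rest of this subsection,
we fix general planes $U_{1}, \dots, U_{5}$ permuted by $\Gal(\Omega / K)$.
The curve in (G1) is Galois stable, so it descends to a curve $C \subset Y$ over $K$.
The five planes form a divisor $\Delta$ on $C$.
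We apply \S \ref{sec: Cremona} to $L = \Order_{C}(\Delta)$ and set
	\[
			\Lambda
		=
			H^{0}(C, \mathcal{N}|_{C} \tensor L)
		\subset
			B \tensor_{K} H^{0}(C, L)
		=
			\Hom_{K}(W, B).
	\]

\begin{Prop} \label{prop: Lambda}
	We have $\dim_{K} \Lambda \ge 5$.
	Let $y \in \Lambda$ be non-zero.
	Then there are a $K$-linear map $Z \colon I^{\vee} \to B$,
	a linear form $\ell$ and a quadratic form $q$ on $I^{\vee}$ such that
		\[
				y^{2} = Z \circ \psi, \quad
				\sigma_{2}(y) = \ell \circ \psi, \quad
				\sigma_{4}(y) = q \circ \psi.
		\]
	We have $\sigma_{1}(y) = \sigma_{3}(y) = 0$ and, for all $v \in I^{\vee}$,
		\begin{equation} \label{eq: char poly of Z}
				\chi_{Z(v)}(T)
			=
				T \bigl( T^{2} + \ell(v) T + q(v) \bigr)^{2} - \Nrd Z(v).
		\end{equation}
\end{Prop}

\begin{proof}
	The bundle $\mathcal{N}|_{C}$ has rank $6$ and degree $-25$.
	Hence $\mathcal{N}|_{C} \tensor L$ has degree $5$,
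	and the Riemann--Roch theorem gives the bound.

	At a point of the cone over $C$ lying over a plane $U$, the value of $y$ belongs to $\nil_{U}$.
	Thus the coordinates of $y^{2}$ belong to $I$, which defines $Z$.
	By Prop.\ \ref{prop: expansion}, the forms $\sigma_{1}(y)$ and $\sigma_{2}(y)$ vanish on $C$,
	and $\sigma_{3}(y)$ and $\sigma_{4}(y)$ vanish there to order at least two.
	No hyperplane contains $C$, so $\sigma_{1}(y) = 0$.
	The element $\sigma_{2}(y) \in I$ is $\ell$.
	Prop.\ \ref{prop: Cremona} gives $\sigma_{3}(y) = 0$ and the form $q$.

	We now have $\chi_{y}(T) = T (T^{4} + \sigma_{2}(y) T^{2} + \sigma_{4}(y)) - \Nrd(y)$.
	The identity $\chi_{y^{2}}(T^{2}) = - \chi_{y}(T) \chi_{y}(-T)$
	proves \eqref{eq: char poly of Z} for $v = \psi(w)$.
	Such $v$ are Zariski dense in $I^{\vee}$ by Prop.\ \ref{prop: Cremona} \eqref{item: birational}.
\end{proof}

\begin{Prop} \label{prop: noncentral}
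	In this situation, $Z(v) \notin K$ for every non-zero $v \in I^{\vee}$.
\end{Prop}

\begin{proof}
	We first show that $y \colon W \to B$ is injective.
	Suppose that $y(w_{0}) = 0$ with $w_{0} \ne 0$.
	Since $C(K) = \emptyset$, the point defined by $w_{0}$ is not on $C$.
	Projection from it maps $C$ onto a geometrically integral curve $C'$ spanning $\PP^{3}$.
	The degree of $C'$ divides five, hence is five.
	Any quadric containing $C'$ is irreducible,
	and two distinct ones would meet in a curve of degree four.
	The coordinates of $y^{2}$ are quadratic forms on $W / K w_{0}$ vanishing on $C'$,
	and $y^{2} \ne 0$ as $B$ is a division algebra.
	Therefore $y^{2} = Q z$ for an irreducible quadratic form $Q$ and some $z \in B^{\times}$.
	Then $\Nrd(y)^{2} = \Nrd(z) Q^{5}$, contrary to unique factorization.

	Next we show that $1 \notin y(W)$.
	Outside characteristic five, this follows from $\sigma_{1}(y) = 0$.
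	In characteristic five, suppose that $y(w_{0}) = 1$.
	Polarizing $y^{2} = Z \circ \psi$ shows that
	$2 y(w) = y(w_{0}) y(w) + y(w) y(w_{0})$ lies in $Z(I^{\vee})$ for all $w$.
	Comparing dimensions, we get $y(W) = Z(I^{\vee})$.
	This space is thus closed under squaring, hence under $(x, x') \mapsto x x' + x' x$.
	For any $x \in y(W) \setminus K$, it contains the field $K(x)$ of degree five, so it equals $K(x)$.
	On the other hand, $y(W) \tensor_{K} \Omega$ is spanned by elements of square zero, since $C$ spans $\PP(W)$.
	This is impossible for a non-zero commutative algebra with unit.

	By Prop.\ \ref{prop: Cremona} \eqref{item: surjective},
	we can write $Z(v) = c \, y(w)^{2}$ with $c \in K^{\times}$ and $w \ne 0$.
	We have shown that $y(w)$ has degree five over $K$, so its square is not in $K$.
\end{proof}


\section{Dihedral subfields and their construction}

We fix a $K / F$-involution $\ast$ on $B$ and write $\Sym$ for the $F$-space of symmetric elements.
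If $x, x' \in \Sym$, then $\chi_{x x'} \in F[T]$,
since its conjugate is $\chi_{(x x')^{\ast}} = \chi_{x' x} = \chi_{x x'}$.

\subsection{Descent to the fixed field}
\label{sec: descent}
The symmetric elements and the skew elements ($\omega^{\ast} = - \omega$)
are both $F$-forms of the $K$-vector space $B$.
Hence each of these sets is Zariski dense in $\End(V)$.
A general symmetric element generates over $F$ a separable field $E \subset \Sym$ of degree five,
and $E K = E \tensor_{F} K$ is a maximal subfield of $B$.
Let $e_{1}, \dots, e_{5}$ be the primitive idempotents of $E \tensor_{F} \Omega \subset \End(V)$,
and let $v_{i}$ span the image of $e_{i}$.
The $e_{i}$ are the images, under the five $F$-embeddings of the second factor into $\Omega$,
of the diagonal idempotent $\epsilon \in E \tensor_{F} E$.

Let $W_{0}$ be the four-dimensional quotient of the $F$-vector space $E$ by $F$.
For a skew element $\omega$, define
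	\[
			\beta \colon W_{0} \to \Sym,
		\quad
			\beta(e) = e \omega - \omega e.
	\]
If the off-diagonal entries of $\omega$ in the basis $(v_{i})$ are non-zero,
then the image of $\beta(e_{i})$ is the plane
	\[
		U_{i} = \langle v_{i}, \omega v_{i} \rangle.
	\]
As $\omega$ varies in $\End(V)$,
the $\mathrm{GL}(V)$-translates of these quintuples are dense in $\Gr(2, V)^{5}$.
By Prop.\ \ref{prop: general}, we can choose a skew $\omega$ with non-zero off-diagonal entries
for which the $U_{i}$ are general.
They are permuted by $\Gal(\Omega / K)$,
so we have $C$, $\Delta$, $W$, $I$ and $\Lambda$ as in \S \ref{sec: linear space}.

The divisor $\Delta$ is a hyperplane section of $C \subset \PP(W)$,
and any four of its points are linearly independent by the Riemann--Roch theorem.
The five points $e_{i}$ of $\PP(W_{0})_{\Omega}$ have the same property.
Hence, up to a scalar, there is a unique isomorphism from $W_{0} \tensor_{F} \Omega$ to this hyperplane
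that sends each $e_{i}$ into the line given by the point $U_{i}$ of $C$.
By uniqueness and Hilbert's Theorem 90, it can be chosen over $K$.
We use it to regard $W_{0} \tensor_{F} K$ as a hyperplane in $W$.

\begin{Prop} \label{prop: symmetric A}
	There are a non-zero $y \in \Lambda$ and an element $A \in \Sym$
	such that $y(e) = \beta(e) A$ for all $e \in W_{0}$,
	and $\beta(\epsilon) A \beta(\epsilon) = 0$ in $B \tensor_{F} E$.
\end{Prop}

\begin{proof}
	Let $\Lambda'$ be the $K$-space of all $A \in B$ with $\beta(\epsilon) A \beta(\epsilon) = 0$.
	It is stable under $\ast$ because $\beta(\epsilon)$ is symmetric.
	The defining condition says that $\beta(e_{i}) A \in \nil_{U_{i}}$ for all $i$.
	We have $\sum_{i} \beta(e_{i}) = 0$,
	and $\beta(e)$ is invertible for some $e \in W_{0}$.
	Hence $A \mapsto (\beta(e_{i}) A)_{i}$ embeds $\Lambda' \tensor_{K} \Omega$ into the kernel of the sum map
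		\[
			\bigoplus_{i = 1}^{5} \nil_{U_{i}} \to \End(V).
		\]
	The orthogonal complement of $\nil_{U}$ for the trace form is the stabilizer of $U$.
	By (G2), the sum map therefore has rank at least $22$.
	Thus $\dim_{K} \Lambda' \le 30 - 22 = 8$.

	Similarly, $v \mapsto (\beta(e_{i}) v)_{i}$ embeds $V$
	into the kernel of the surjection $\bigoplus_{i} U_{i} \to V$.
	This kernel has dimension five, so the embedding is an isomorphism.
	For $y \in \Lambda$, we have $y(e_{i}) \in \nil_{U_{i}}$ and $\sum_{i} y(e_{i}) = 0$.
	Hence there is a unique $A \in \End(V)$ with $y(e_{i}) = \beta(e_{i}) A$ for all $i$.
	It belongs to $B$, being equal to $\beta(e)^{-1} y(e)$ for a suitable $e \in W_{0}$,
	and therefore to $\Lambda'$.
	If $A = 0$, then $y$ is the product of the equation of the hyperplane with an element $z \in B$.
	Evaluating on $C$ gives $z^{2} = 0$, so $y = 0$.

	Thus $\Lambda$ is identified with a subspace of $\Lambda'$ of dimension at least five.
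	Since $5 + 5 > 8$, the space $\Lambda \cap \Lambda^{\ast}$ is non-zero.
	It is a $\ast$-stable $K$-subspace of $B$, so it contains a non-zero symmetric element.
\end{proof}

Fix such $y$ and $A$, and let $Z$, $\ell$, $q$ be as in Prop.\ \ref{prop: Lambda}.
Let $I_{0}$ be the five-dimensional $F$-space of quadratic forms on $W_{0}$ that vanish at $\epsilon$,
with evaluation map $\psi_{0} \colon W_{0} \to I_{0}^{\vee}$.
No quadric containing $C$ contains a hyperplane,
so restriction is an isomorphism $I \to I_{0} \tensor_{F} K$.
This makes $I_{0}^{\vee}$ an $F$-form of $I^{\vee}$, and $\psi_{0}$ the restriction of $\psi$.

\begin{Prop} \label{prop: rationality}
	For $v \in I_{0}^{\vee}$, the elements $\ell(v)$, $q(v)$ and $\Nrd Z(v)$ belong to $F$.
\end{Prop}

\begin{proof}
	The quadratic map $e \mapsto \beta(e) A \beta(e)$ from $W_{0}$ to $\Sym$ vanishes at $\epsilon$.
	Hence it equals $Z_{0} \circ \psi_{0}$ for an $F$-linear map $Z_{0} \colon I_{0}^{\vee} \to \Sym$.
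	The values of $\psi_{0}$ span $I_{0}^{\vee}$, so $Z(v) = Z_{0}(v) A$ for all $v \in I_{0}^{\vee}$.
	This is a product of two symmetric elements, and $\chi_{Z(v)} \in F[T]$.
	By \eqref{eq: char poly of Z}, we have $\Nrd Z(v) \in F$,
	and the monic polynomial $T^{2} + \ell(v) T + q(v)$ has the same square as its conjugate.
	It is therefore equal to its conjugate.
\end{proof}


\subsection{Prescribing the double roots}
\label{sec: Springer}

\begin{Prop} \label{prop: theta}
	For every $\theta \in K^{\times}$, there are $x \in B \setminus K$ and $t, b \in F$ such that
		\[
			x (x - t \theta)^{2} (x - t \bar{\theta})^{2} = b.
		\]
\end{Prop}

\begin{proof}
	By Prop.\ \ref{prop: Lambda}, \ref{prop: noncentral} and \ref{prop: rationality},
	it suffices to find a non-zero pair $(v, t) \in I_{0}^{\vee} \oplus F$ with
		\begin{equation} \label{eq: two equations}
				\ell(v) = - t (\theta + \bar{\theta}),
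			\quad
				q(v) = t^{2} \theta \bar{\theta}.
		\end{equation}
	Indeed, the second equation then forces $v \ne 0$, and we take $x = Z(v)$.
	The system \eqref{eq: two equations} consists of one linear and one quadratic equation over $F$.
	By Springer's theorem, it is enough to solve it over $E$.

	Write $B \tensor_{F} E = \End_{E K}(V_{1})$.
	The involution is adjoint to a non-degenerate hermitian form $\langle \; , \; \rangle$
	for the extension $E K / E$ (\cite[\S 4.A]{KMRT98}).
	Put $\beta_{0} = \beta(\epsilon)$ and $U = \beta_{0} V_{1}$.
	Since $\beta_{0}$ is self-adjoint of rank two, the formula
		\[
				g(\beta_{0} \xi, u)
			=
				\langle \xi, u \rangle
			\quad
				(\xi \in V_{1},\ u \in U)
		\]
	defines a non-degenerate hermitian form $g$ on the plane $U$.
	Let $\xi_{0}$ span the image of $\epsilon$ and put $u_{0} = \beta_{0} \xi_{0}$.
	This vector is non-zero because the off-diagonal entries of $\omega$ are non-zero.
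	As $\epsilon$ is self-adjoint and $\epsilon \beta_{0} \epsilon = 0$, we have $g(u_{0}, u_{0}) = 0$.

	For $w \in W_{0} \tensor_{F} E$, let $m(w)$ be the restriction to $U$ of
		\[
			y(\epsilon) y(w) = \beta_{0} A \beta(w) A.
		\]
	We have $g(m(w) u, u') = \langle A \beta(w) A u, u' \rangle$,
	and $A \beta(w) A$ is symmetric.
	Hence $m(w)$ is self-adjoint for $g$.
	Write $\psi_{0}(\epsilon + s w) = s \, v(w) + s^{2} \psi_{0}(w)$.
	Applying Prop.\ \ref{prop: expansion} to $y(\epsilon) + s y(w)$ and comparing lowest terms, we get
		\[
				\ell(v(w)) = - \tr m(w),
			\quad
				q(v(w)) = \det m(w).
		\]
	The quadrics in $I_{0}$ cut out the five points as a reduced scheme,
	so the $E$-linear map $w \mapsto v(w)$ has rank three.
	Choose a three-dimensional $E$-subspace on which it is injective.

	On this subspace, we impose two $E$-linear equations.
	The first is $g(m(w) u_{0}, u_{0}) = 0$, whose left-hand side lies in $E$.
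	Since $u_{0}$ spans its own orthogonal complement,
	it implies that $m(w) u_{0} = a(w) u_{0}$ with $a(w) \in E K$ depending $E$-linearly on $w$.
	The second is $a(w) \in E \theta$.
	Let $w$ be a non-zero solution, with $a(w) = t \theta$.
	By self-adjointness, $m(w)$ acts on $U / E K u_{0}$ by $t \bar{\theta}$.
	Therefore $(v(w), t)$ is a non-zero solution of \eqref{eq: two equations} over $E$.
\end{proof}


\subsection{Solvable splitting fields}
\label{sec: solvable}
In this subsection, cohomology is taken in the fppf topology.
For a commutative group scheme $N$ over $F$ and a character $\eta \colon \Gal(\Omega / F) \to \{\pm 1\}$,
let $N(\eta)$ be the twist of $N$ by $\eta$.
Let $\kappa$ be the character of $K / F$.
Restriction identifies $H^{2}(F, \mu_{5}(\kappa))$
with the part of $H^{2}(K, \mu_{5})$ on which conjugation acts by $-1$.
The involution shows that the class of $B$ lies in this part.
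Let $\alpha \in H^{2}(F, \mu_{5}(\kappa))$ be the corresponding class.
A finite extension $F'$ of $F$ that kills $\alpha$ has degree divisible by five.
If it has degree five, then it kills $\alpha$ if and only if $F' \tensor_{F} K$ embeds into $B$.

The following symmetry is a twisted version of results in \cite{Alb38} and \cite{Vis04}.

\begin{Prop} \label{prop: duality}
	Let $N$ be an \'etale group scheme of order five over $F$,
	and let $N' = \Hom(N, \mu_{5})(\kappa)$ be its twisted Cartier dual.
	Suppose that $\alpha$ vanishes on an $N$-torsor $X$.
	Then $\alpha$ vanishes on an $N'$-torsor, which is the spectrum of a field of degree five over $F$.
\end{Prop}

\begin{proof}
	Let $F_{1} / F$ be a Galois extension of degree dividing eight
	that contains $K$ and makes $N$ constant.
	Over $F_{1}$, the torsor $X$ is a cyclic extension of degree five splitting $B \tensor_{K} F_{1}$.
	Hence $\alpha_{F_{1}} = [X] \cup c$ for some $c \in H^{1}(F_{1}, N')$.
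	The projection formula gives $[F_{1} : F] \, \alpha = [X] \cup \cor(c)$.
	Thus $\alpha$ vanishes on the torsor with class $\cor(c)$.
	This torsor has degree five and each of its residue fields kills $\alpha$,
	so it is the spectrum of a field.
\end{proof}

The next proposition is the analogue for $B$ of the theorem of \cite{RS82} and \cite{Mat08}.

\begin{Prop} \label{prop: pentagon}
	Suppose that $\alpha$ vanishes on a separable extension $F' / F$ of degree five
	whose Galois closure has cyclic or dihedral group.
	Then there is an $x \in B \setminus K$ with $x^{5} \in F$.
\end{Prop}

\begin{proof}
	Embed $F' \tensor_{F} K$ into $B$.
	Its automorphism over $F'$ extends to a $K / F$-involution of $B$ (\cite[Thm.\ 4.14]{KMRT98}).
	Changing $\ast$, we may thus assume that $F' \subset \Sym$.
	Index the primitive idempotents $f_{i}$ of $F' \tensor_{F} \Omega$ by $\Z / 5 \Z$
	so that $\Gal(\Omega / F)$ acts by maps $i \mapsto \pm i + j$.
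	An element $e \in F'$ is then a Galois equivariant tuple $(e_{i})$ in $\Omega$,
	viewed as a diagonal matrix.

	The group $\Gal(\Omega / F)$ acts on $\Sym \tensor_{F} \Omega = \End(V)$
	by semilinear automorphisms and anti-automorphisms.
	It preserves the space of matrices supported on the entries $(i, i \pm 1)$.
	Hence this space contains some $u \in \Sym$ whose ten entries $u_{i, i \pm 1}$ are non-zero.
	The products
		\[
				n_{i}
			=
				u_{i + 2, i - 2} \, u_{i - 2, i + 2}
			=
				\tr(f_{i + 2} u f_{i - 2} u)
		\]
	define an element $n \in F'^{\times}$.
	For $e \in F'^{\times}$, put $g_{i} = n_{i} e_{i + 2} e_{i - 2}$.
	A proper induced subgraph of a pentagon has no cycles,
	so the proper principal minors of $u e$ are signed sums over perfect matchings.
	This gives
		\[
				\chi_{u e}(T)
			=
				T^{5} - \Bigl( \sum_{i} g_{i} \Bigr) T^{3} + \Bigl( \sum_{i} g_{i - 1} g_{i + 1} \Bigr) T - \Nrd(u e),
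		\]
	and $\Nrd(u e) \in F$.
	Up to a factor in $F^{\times}$, every $h \in F'^{\times}$ occurs as $g$.
	Indeed, put $r = h / n$ and $e_{i} = (r_{i - 1} r_{i + 1})^{-1}$.
	Then $g = h / N_{F' / F}(r)$.

	Since $u e$ is non-zero with zero diagonal, it is not in $K$.
	It remains to see that the quadratic form $\sum_{i} h_{i - 1} h_{i + 1}$
	is isotropic on the trace zero part of $F'$.
	By Springer's theorem, we may replace $F$ by the fixed field of the stabilizer of the index $0$.
	This stabilizer acts on the indices by a sign character.
	Choose $\delta \in \Omega^{\times}$ on which it acts by the same sign
	($\delta = 1$ in characteristic two).
	Then $(h_{0}, \dots, h_{4}) = (0, 0, \delta, - \delta, 0)$ is a rational isotropic vector of trace zero.
\end{proof}

The last step is Albert's cyclicity criterion, with conjugation taken into account.

\begin{Prop} \label{prop: radical}
	Suppose that $x \in B \setminus K$ and $x^{5} = b \in F$.
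	Then $B \cong (M / K, \sigma, b)$ with $M / F$ dihedral of degree ten.
\end{Prop}

\begin{proof}
	We claim that $[B] = \lambda \cup (b)$ for some $\lambda \in H^{1}(K, \Z / 5 \Z)$.
	In characteristic five, this is the description of the Brauer classes split by $K(b^{1 / 5})$
	(\cite[\S 9.1]{GS06}).
	Otherwise it holds over $K(\mu_{5})$ by Kummer theory,
	and then over $K$ by the projection formula, since $[K(\mu_{5}) : K]$ divides four.

	Conjugating, we get $- [B] = \bar{\lambda} \cup (b)$.
	The character $\lambda' = 3 (\lambda - \bar{\lambda})$ satisfies
	$\lambda' \cup (b) = 6 [B] = [B]$ and $\bar{\lambda}' = - \lambda'$.
	In particular, $\lambda' \ne 0$.
	The cyclic extension $M / K$ that it defines is Galois over $F$,
	and conjugation inverts $\Gal(M / K)$.
\end{proof}


\subsection{Main theorem}
\label{sec: Main theorem}
Consider the quadratic form
	\[
		\varphi = \ell^{2} - 5 q
	\]
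on the five-dimensional $F$-space $I_{0}^{\vee}$ of \S \ref{sec: descent}.
Thm.\ \ref{mainthm} is contained in the following statement.

\begin{Thm} \label{thm: final} \leavevmode
	\begin{enumerate}
		\item \label{item: trinomial}
			Some $z \in B \setminus K$ is a root of a trinomial $T^{5} + a T + b$ over $F$.
		\item \label{item: golden}
			If $K$ is generated by a root of $T^{2} - T - 1$, then $\varphi$ is isotropic.
		\item \label{item: dihedral}
			If $F$ has characteristic five or $\varphi$ is isotropic,
			then $B \cong (M / K, \sigma, b)$ with $b \in F^{\times}$ and $M / F$ dihedral of degree ten.
	\end{enumerate}
\end{Thm}

\begin{proof}
	\eqref{item: trinomial}
	Apply Prop.\ \ref{prop: theta} with $\bar{\theta} = - \theta$.
	We obtain $x \in B \setminus K$ and $c, d \in F$ with $x (x^{2} - c)^{2} = d$.
	Since $x$ has degree five over $K$, we have $d \ne 0$.
	Put $z = d (x^{2} - c)^{-1}$.
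	Then $z^{2} = d x$, so $z \notin K$, and
		\[
			z^{5} - c d^{2} z = z \, d^{2} (x^{2} - c) = d^{3}.
		\]

	\eqref{item: golden}
	If $\phi^{2} = \phi + 1$, then $\theta = \phi - 3$ is a root of $T^{2} + 5 T + 5$.
	For this $\theta$, the equations \eqref{eq: two equations} read $\ell(v) = 5 t$ and $q(v) = 5 t^{2}$.
	Their solution found in Prop.\ \ref{prop: theta} is a non-trivial zero of $\varphi$.

	\eqref{item: dihedral}
	By Prop.\ \ref{prop: radical}, we need an element of $B \setminus K$ whose fifth power lies in $F$.

	Suppose that $F$ has characteristic five, and let $z$, $a$, $b$ be as in \eqref{item: trinomial}.
	If $a = 0$, we take $z$.
	Otherwise the kernel $N$ of the endomorphism $T^{5} + a T$ of the additive group is \'etale of order five.
	The scheme $\Spec F(z)$ is an $N$-torsor on which $\alpha$ vanishes.
	The group $N'$ is a form of $\mu_{5}$, so its torsors are geometrically connected.
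	By Prop.\ \ref{prop: duality}, a purely inseparable extension of degree five kills $\alpha$.
	A generator of this extension gives the required element.

	Now suppose that the characteristic is not five and that $\varphi(v) = 0$ with $v \ne 0$.
	Put $x = Z(v)$ and $t = \ell(v) / 5$.
	Then $x \notin K$ by Prop.\ \ref{prop: noncentral}, and
		\[
			x (x^{2} + 5 t x + 5 t^{2})^{2} \in F
		\]
	by \eqref{eq: char poly of Z} and Prop.\ \ref{prop: rationality}.
	If $t = 0$, we take $x$.
	Otherwise put $u = x / t + 2$.
	The identity
		\[
			(u - 2) (u^{2} + u - 1)^{2} = u^{5} - 5 u^{3} + 5 u - 2
		\]
	shows that $c = u^{5} - 5 u^{3} + 5 u$ belongs to $F$.
	The polynomial $T^{5} - 5 T^{3} + 5 T - c$ is irreducible, so $c \ne \pm 2$.
	Hence $F[\gamma] / (\gamma^{2} - c \gamma + 1)$ is a quadratic \'etale algebra.
	Let $\eta$ be its character and $S$ its norm one torus.
	The scheme
		\[
			X = \{w \in S \mid w^{5} = \gamma\}
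		\]
	is a torsor under $N = \mu_{5}(\eta)$.
	The function $w + w^{-1}$ on $X$ is a root of $T^{5} - 5 T^{3} + 5 T - c$.
	It defines a morphism $X \to \Spec F(u)$, so $\alpha$ vanishes on $X$.
	We have $N' = (\Z / 5 \Z)(\eta \kappa)$,
	and the Galois group acts on an $N'$-torsor by maps $i \mapsto \pm i + j$.
	Thus Prop.\ \ref{prop: duality} provides a field to which Prop.\ \ref{prop: pentagon} applies.
\end{proof}


\section{Some consequences}
\label{sec: more}

\subsection{Symbol presentations}

\begin{Prop}
	Assume one of the conditions of Thm.\ \ref{mainthm} \emph{(2)}.
	\begin{enumerate}
		\item
			If $F$ contains a primitive fifth root of unity $\zeta$,
			then $B$ is generated over $K$ by $x, x'$ with
				\[
					x^{5} = a, \quad x'^{5} = b, \quad x' x = \zeta x x',
				\]
			where $a \in K$, $a \bar{a} = 1$ and $b \in F^{\times}$.
		\item
			If $F$ has characteristic five,
			then $B$ is generated over $K$ by $x, x'$ with
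				\[
					x^{5} - x = a, \quad x'^{5} = b, \quad x' x = (x + 1) x',
				\]
			where $a \in K$, $a + \bar{a} = 0$ and $b \in F^{\times}$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	In the proof of Prop.\ \ref{prop: radical},
	represent $\lambda$ by an element $a_{0}$ of $K$ through Kummer or Artin--Schreier theory.
	Then $\lambda'$ is represented by $a = (a_{0} / \bar{a}_{0})^{3}$ or $a = 3 (a_{0} - \bar{a}_{0})$, respectively.
\end{proof}


\subsection{Other base fields}

\begin{Prop}
	Suppose that $T^{2} - T - 1$ has no root in $F$.
	Then there is an extension $F' / F$ of degree at most two,
	linearly disjoint from $K$ and depending only on $K / F$,
	such that $B \tensor_{F} F'$ is dihedral over $F'$.
\end{Prop}

\begin{proof}
	The characteristic is not five, so a root $\phi$ generates a separable quadratic extension of $F$.
	If this is $K$, take $F' = F$.
	Otherwise let $F'$ be the quadratic subfield of $K(\phi)$ other than $K$ and $F(\phi)$.
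	Then $K F' = F'(\phi)$, and $B \tensor_{F} F'$ is a division algebra.
	Apply Thm.\ \ref{mainthm} (2)(c).
\end{proof}

\begin{Rmk}
	The form $\varphi$ depends on the choices of $\ast$, $E$, $\omega$ and $A$.
	We do not know whether it can always be made isotropic by a suitable choice.
	By Thm.\ \ref{thm: final} \eqref{item: dihedral},
	this would remove the hypotheses in Thm.\ \ref{mainthm} (2).
\end{Rmk}


\end{document}
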